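\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\E}{{\mathbb E}}

\begin{document}

\begin{center}
{\Large\bf An exact self-consistent gradient flow\\[2mm] and its continuum limit}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Abe and Fukuma proposed to drive the gradient flow of a scalar field by the action that describes the flowed field itself. They recovered the Wilson-Fisher eigenvalues to first order in $\varepsilon$ in a local potential approximation. We give an exact version of this proposal. We first show that, with a field-independent kernel, the equation for the action has no solution in $\phi^4$ theory. We then dress the kernel with the full propagator. The resulting flow starts as the ordinary interacting gradient flow, exists for all flow times and is exactly self-consistent. Its action is an explicit one-to-one transform of the effective average action. On a torus we prove, without perturbation theory, that all local products of the flowed field have continuum limits with no further renormalization, provided the elementary field converges with bounded exponential moments. This covers $\phi^4$ theory in two and three dimensions. In infinite volume, finiteness holds to all orders of perturbation theory, and the flow reproduces the exponents of the $O(N)$ model, including the anomalous dimension, to all orders in $\varepsilon$.
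\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

The gradient flow \cite{NN,Luscher} is valued for two reasons. In gauge theory, local products of the flowed field are finite to all orders of perturbation theory once the original theory is renormalized \cite{LW}. The flow also averages the field over a distance of order $\sqrt\tau$, and so resembles a renormalization group (RG) transformation.

Both properties are problematic for a self-interacting scalar field. Let $S_0[\phi]$ be a Euclidean action in $d$ dimensions with a UV cutoff $\Lambda_0$. The flow
\begin{align}
 \partial_\tau\phi_\tau(x)=-\frac{\delta S_0}{\delta\phi(x)}[\phi_\tau]
 \label{bare}
\end{align}
contains the bare parameters, and in four-dimensional $\phi^4$ theory it has divergences that the usual counterterms do not remove \cite{Capponi,KKU}. It also drives the field to a classical solution of the bare action, although a coarse-grained field should be governed by an effective action.

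Abe and Fukuma \cite{AF} addressed the second point (see \cite{Yamamura} for a related idea in gauge theory). They replaced $S_0$ in \eqref{bare} by the action $S_\tau$ defined by the self-consistency condition
\begin{align}
 e^{-S_\tau[\phi]}=\int[d\phi_0]\,\delta[\phi-\phi_\tau(\phi_0)]\,e^{-S_0[\phi_0]}.
 \label{consistency}
\end{align}
After the insertion of a heat kernel $K_\tau$ as a regulator, their equation for $S_\tau$ reads\footnote{We write $f\cdot g=\int_x f(x)g(x)$ and suppress the index of an $N$-component field. A prime on a functional denotes a derivative with respect to its argument, and an overdot denotes $\partial_\tau$. The letters $c,c'$ stand for positive constants that may change from line to line.}
\begin{align}
 \partial_\tau e^{-S_\tau}
 =-\int_{x,y}\frac{\delta^2}{\delta\phi(x)\delta\phi(y)}
 \bigl[K_\tau(x,y)\,e^{-S_\tau}\bigr].
 \label{basic}
\end{align}
In a local potential approximation, with a field redefinition after each step, they obtained the first two eigenvalues at the Wilson-Fisher fixed point to order $\varepsilon=4-d$. They left open the anomalous dimension, the $O(N)$ model, a differential equation that needs no separate redefinition, and the finiteness of composite operators.

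Exact relations between flows and the RG have since been found for the linear diffusion equation \cite{SS1,Carosso,MTT}. The relation of \cite{MTT} fails when the generating action is not quadratic, as noted there. Nonlinear flows can be built into an exact RG equation \cite{SS2}, but for polynomial scalar flows the nonlinear terms die out at the fixed point and can alter the irrelevant eigenvalues \cite{AHH}. The Polchinski equation \cite{Polchinski} can itself be realized by a deterministic motion of the field \cite{CR,BBD}, whose velocity was recently expressed through the effective average action \cite{MA} (see also \cite{IP}). That motion runs up the gradient of the interaction, and does not reduce to \eqref{bare} at $\tau=0$.

Finite nonlinear scalar flows are known in perturbation theory for the two-dimensional sigma model \cite{MS}, for a modified $\phi^4$ flow \cite{Fujikawa} and for the Wess-Zumino model \cite{KKU}. There are also results at large $N$ \cite{ABOW}. None of these flows is generated by $S_\tau$. Rigorous results include the short-time construction of the three-dimensional Yang-Mills flow from initial data resembling a free field \cite{CC}.

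In this paper we keep both \eqref{consistency} and \eqref{basic}, and change the kernel. Let $\Gamma_\tau$ be the effective average action \cite{Wetterich,Morris} with an IR regulator $R_\tau$. We take
\begin{align}
 K_\tau[\phi]=-\frac12\,G_\tau[\phi]\,\dot R_\tau\,G_\tau[\phi],
 \qquad G_\tau[\phi]=\bigl(\Gamma_\tau''[\phi]+R_\tau\bigr)^{-1},
 \label{kernel}
\end{align}
which is a heat kernel for a free massless field. The flow associated with \eqref{basic} is
\begin{align}
 \partial_\tau\phi_\tau(x)
 =\int_y\Bigl[-K_\tau(x,y)\,\frac{\delta S_\tau}{\delta\phi(y)}
 +\frac{\delta K_\tau(x,y)}{\delta\phi(y)}\Bigr]_{\phi=\phi_\tau},
 \label{flow}
\end{align}
where the second term is present because the kernel depends on the field. We establish three properties of this flow.
\begin{itemize}
\item[(A)] It agrees with \eqref{bare} at $\tau=0$, exists for all $\tau$, and satisfies \eqref{consistency} exactly. The kernel is determined by $S_\tau$, so that \eqref{basic} is a closed equation.
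\item[(B)] Composite operators of $\phi_\tau$ need no renormalization. This holds nonperturbatively on a torus, and to all orders of perturbation theory in infinite volume.
\item[(C)] After a linear rescaling it has the $O(N)$ Wilson-Fisher fixed point, with the correct exponents to all orders in $\varepsilon$.
\end{itemize}
To our knowledge, no interacting version of \eqref{bare} was known to have these properties.

The construction uses the conditional mean of a field observed with Gaussian noise, an idea that we borrow from probability theory. This mean is the basic martingale of stochastic localization \cite{Eldan}, whose relation to the Polchinski equation is explained in \cite{BBD}. Equation \eqref{basic} with \eqref{kernel} is its Fokker-Planck equation with time reversed. The distribution of a conditional mean was studied in \cite{DPS}, and a link between denoising and backward diffusion appears in \cite{SM}.

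Section~\ref{sec:formulation} explains why the kernel must depend on the field and proves (A). Section~\ref{sec:finite} proves (B), and Section~\ref{sec:epsilon} derives (C). In Section~\ref{sec:conclusion} we describe the limits of these results.

\section{Formulation}
\label{sec:formulation}

We work on a torus of side $L$ and write $\phi(x)=L^{-d/2}\sum_p e^{ipx}\phi_p$. The regularization is either a momentum cutoff $|p|\le\Lambda_0$ or a lattice of spacing $a=1/\Lambda_0$, with $-\pi/a<p_\mu\le\pi/a$. The space of fields is then finite dimensional, and $i,j,k,l$ will label real orthonormal coordinates in it. We assume that $S_0$ is a translation-invariant polynomial with $S_0\ge c\,\phi\cdot\phi-c'$, normalized by $\int[d\phi]\,e^{-S_0}=1$.

We begin with a negative result. {\em If $K_\tau$ is field independent, positive definite and continuous in $\tau$, and $S_0$ grows faster than quadratically in some direction, then \eqref{basic} has no real classical solution on any interval $[0,T]$.} Indeed, $e^{-S_{T-t}}$ would be a positive solution of a forward heat equation in $t$. Choose a nonzero continuous function $f$ of compact support with $0\le f\le e^{-S_T}$, and let $h_t$ be the solution obtained from $f$ by Gaussian convolution. Since $h_t$ tends to zero at infinity uniformly in $t$, the maximum principle on large balls gives $e^{-S_{T-t}}\ge h_t$. At $t=T$ we obtain
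\begin{align}
 e^{-S_0[\phi]}\ge h_T[\phi]\ge c\,e^{-c'\phi\cdot\phi},
\end{align}
which contradicts the growth of $S_0$. This argument does not concern the truncated calculation of \cite{AF}, which includes field redefinitions. It shows that \eqref{basic} can hold exactly only with a field-dependent kernel.

To define such a kernel we introduce
\begin{align}
 R_\tau(p)=\frac{Z_\tau\,p^2}{e^{2\tau p^2}-1},\qquad C_\tau=R_\tau^{-1}.
 \label{regulator}
\end{align}
Here $Z_\tau$ is smooth, positive and independent of $\Lambda_0$, with $Z_0=1$ and $2\tau\partial_\tau\log Z_\tau<2$. It will carry the anomalous dimension in Section~\ref{sec:epsilon}. These conditions give $C_0=0$, $\dot C_0=2$ and $\dot C_\tau>0$. The effective average action is defined as usual by
\begin{align}
 e^{W_\tau[J]}&=\det(R_\tau/2\pi)^{1/2}\int[d\phi]\,
 e^{-S_0[\phi]-\frac12\phi\cdot R_\tau\phi+J\cdot\phi},
 \nonumber\\
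 \Gamma_\tau[\phi]&=\sup_J\bigl(J\cdot\phi-W_\tau[J]\bigr)-\frac12\,\phi\cdot R_\tau\phi ,
 \label{legendre}
\end{align}
and obeys the Wetterich equation $\dot\Gamma_\tau=\frac12\Tr[\dot R_\tau(G_\tau-C_\tau)]$. The Hessian $W_\tau''=G_\tau$ is a positive definite covariance. Since $e^{-S_0}$ has full support, $W_\tau[J]-J\cdot\phi$ tends to infinity with $|J|$ for every $\phi$. Hence $W_\tau'$ is a diffeomorphism of the field space.

We call a smooth functional $\Gamma$ admissible at time $\tau$ if $\Gamma''+R_\tau>0$ and the map $\phi\mapsto\phi+C_\tau\Gamma'[\phi]$ is onto. By the last remark $\Gamma_\tau$ is admissible. We can now state (A) precisely.
\begin{quote}
{\em Define $K_\tau$ by \eqref{kernel}, and let}
\begin{align}
 S_\tau=\Gamma_\tau+\frac12\,\Gamma_\tau'\cdot C_\tau\Gamma_\tau'
 -\Tr\log\bigl(1+C_\tau\Gamma_\tau''\bigr).
 \label{solution}
\end{align}
{\em Then $K_\tau$ and $S_\tau$ extend smoothly to $\tau=0$, where they equal $1$ and $S_0$. For every $\phi_0$, eq.~\eqref{flow} has a unique solution for all $\tau\ge0$, and \eqref{consistency} and \eqref{basic} hold. For each $\tau>0$, $\Gamma_\tau$ is the only admissible functional that gives $S_\tau$ through \eqref{solution}.}
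\end{quote}

For the proof, let $\phi_0$ have the density $e^{-S_0}$, let $\xi$ be an independent Gaussian field of covariance $C_\tau$, and set $\psi=\phi_0+\xi$. We write $\E$ for the joint average and often omit the subscript $\tau$. The density of $\psi$ is
\begin{align}
 q_\tau[\psi]=e^{W_\tau[R\psi]-\frac12\psi\cdot R\psi},
 \qquad \partial_\tau q=\frac12\,\dot C_{kl}\,\partial_k\partial_l q .
 \label{heat}
\end{align}
Up to a linear change of the field, $-\log q$ is the Wilson action of \cite{SS1,MTT}. The conditional mean of $\phi_0$ is
\begin{align}
 M_\tau[\psi]\equiv\E[\phi_0|\psi]=W_\tau'[R\psi]=\psi+C\,(\log q)'[\psi].
 \label{mean}
\end{align}
By \eqref{legendre} its inverse is $\Psi[\phi]=\phi+C\,\Gamma'[\phi]$, and we have the Legendre relation of \cite{Morris},
\begin{align}
 -\log q[\psi]=\min_\phi\Bigl(\Gamma[\phi]+\frac12(\psi-\phi)\cdot R(\psi-\phi)\Bigr),
 \label{min}
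\end{align}
with the minimum at $\phi=M[\psi]$. Thus $-\log q[\Psi[\phi]]=\Gamma+\frac12\Gamma'\cdot C\Gamma'$, while the Jacobian of $\Psi$ is $\det(1+C\Gamma'')$. Comparison with \eqref{solution} shows that $e^{-S_\tau}$ is the density of $M_\tau[\psi]$. Since $M'=GR$ and $R\dot CR=-\dot R$, the kernel at $\phi=M[\psi]$ is
\begin{align}
 K^{ij}=\frac12\,\partial_kM^i\,\dot C_{kl}\,\partial_lM^j .
 \label{KM}
\end{align}
Because $e^{-S_0}$ is a positive Schwartz function, $q_\tau$ is positive and smooth down to $\tau=0$. So $M_\tau$ is smooth there, and $M_0$ is the identity. The assertions at $\tau=0$ follow.

Next we move $\psi$ deterministically:
\begin{align}
 \partial_\tau\psi_\tau=-\frac12\,\dot C\,(\log q)'[\psi_\tau]
 =\frac12\,\dot CR\,\bigl(\psi_\tau-M_\tau[\psi_\tau]\bigr),
 \qquad\psi_{\tau=0}=\phi_0 .
 \label{psi}
\end{align}
The velocity is smooth, so there is a unique local solution. To continue it, fix $\psi$ and put $Q=\frac12(\psi-\phi_0)\cdot R(\psi-\phi_0)$. The conditional distribution of $\phi_0$ is the bare one reweighted by $e^{-Q}$, and this reweighting lowers the mean of $Q$. Therefore
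\begin{align}
 \frac12(\psi-M)\cdot R(\psi-M)\le\E[Q|\psi]\le\langle Q\rangle_{S_0}\le c\,(1+\psi\cdot\psi).
\end{align}
The velocity thus grows at most linearly, uniformly on compact subintervals of $\tau>0$, and the solution is global. Equation \eqref{heat} is the continuity equation of \eqref{psi}, so that $q_\tau[\psi_\tau]\det(\partial\psi_\tau/\partial\phi_0)=e^{-S_0[\phi_0]}$. The map $\phi_0\mapsto\psi_\tau$ is one-to-one and both densities have unit mass. Hence $\psi_\tau$ has the density $q_\tau$, and
\begin{align}
 \phi_\tau\equiv M_\tau[\psi_\tau]
 \label{phi}
\end{align}
satisfies \eqref{consistency}.

We must check that \eqref{phi} solves \eqref{flow}. The product $qM$ is the Gaussian convolution of $\phi\,e^{-S_0[\phi]}$, so it obeys the same heat equation as $q$. This gives
\begin{align}
 \partial_\tau M^i=\frac12\,\dot C_{kl}\,\partial_k\partial_lM^i
 +\dot C_{kl}\,(\partial_k\log q)\,\partial_lM^i .
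\end{align}
The motion \eqref{psi} cancels half of the last term, which leaves
\begin{align}
 \partial_\tau\phi_\tau^i=\frac1{2q}\,\partial_k\bigl(q\,\dot C_{kl}\,\partial_lM^i\bigr)\equiv v^i .
\end{align}
For a test function $f[\phi]$, integration by parts and \eqref{KM} yield
\begin{align}
 \int[d\psi]\,q\,f[M]\,v^i
 =-\int[d\phi]\,e^{-S}K^{ij}\,\partial_jf
 =\int[d\phi]\,f\,\partial_j\bigl(K^{ij}e^{-S}\bigr).
\end{align}
Thus $v^i=e^{S}\partial_j(K^{ij}e^{-S})$ as a function of $\phi$. This is \eqref{flow}, and its continuity equation is \eqref{basic}.

It remains to show that $S_\tau$ determines $\Gamma_\tau$. Suppose that two admissible functionals $\Gamma_1,\Gamma_2$ give the same $S$. Define $\Psi_{1,2}$ as above and $q_{1,2}$ by \eqref{min}. By \eqref{solution}, $\Psi_1$ carries the density $e^{-S}$ to $q_1$, and $\Psi_2$ carries it to $q_2$. Using $\phi$ as a trial point in \eqref{min} for $q_2$ at $\psi=\Psi_1[\phi]$, and then exchanging the labels, we find
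\begin{align}
 \log\frac{q_1}{q_2}\bigl[\Psi_1[\phi]\bigr]\le\Gamma_2[\phi]-\Gamma_1[\phi],
 \qquad
 \log\frac{q_2}{q_1}\bigl[\Psi_2[\phi]\bigr]\le\Gamma_1[\phi]-\Gamma_2[\phi].
 \label{two}
\end{align}
We add these and integrate against $e^{-S}$, obtaining
\begin{align}
 \int[d\psi]\,q_1\log\frac{q_1}{q_2}+\int[d\psi]\,q_2\log\frac{q_2}{q_1}\le0 .
\end{align}
Both relative entropies are nonnegative, so $q_1=q_2$. Then \eqref{two} gives $\Gamma_1=\Gamma_2$, which completes the proof of (A).

As an example, take the nonzero modes of a free massless field, with $Z_\tau=1$. Then
\begin{align}
 G_\tau=\frac{1-e^{-2\tau p^2}}{p^2},\qquad K_\tau=e^{-2\tau p^2},\qquad
 S_\tau=\frac12\sum_pp^2e^{2\tau p^2}|\phi_p|^2+{\rm const.},
 \label{free}
\end{align}
and \eqref{flow} is exactly the heat equation $\partial_\tau\phi_\tau=\partial_\mu^2\phi_\tau$.

The flow also meets the physical requirement of \cite{AF} that the field approach a classical solution of an effective action. The equation of motion $\Gamma_\tau'[\phi_\tau]=R(\psi_\tau-\phi_\tau)$ is distributed as $\E[R\xi|\psi]$, and $R\xi$ has covariance $R$. Jensen's inequality then gives, for every bare action and every $f$,
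\begin{align}
 \bigl\langle(f\cdot\Gamma_\tau'[\phi_\tau])^2\bigr\rangle\le f\cdot R_\tau f .
 \label{eom}
\end{align}
Here and below $\langle\cdots\rangle$ is the average over $\phi_0$, and $\|X\|_r=\langle|X|^r\rangle^{1/r}$. The modes with $\tau p^2\gg1$ thus satisfy $\Gamma_\tau'=0$ up to an exponentially small error.

We note one consequence for later use. We have $\partial_\tau\psi_\tau=\frac12\dot C\,\Gamma'$ and $\phi_\tau=\psi_\tau-C\,\Gamma'$. Integrating the first equation with the help of \eqref{eom}, we obtain the cutoff-independent estimate
\begin{align}
 \|\phi_{\tau,p}-\phi_{0,p}\|_2\le2\sqrt{N\,C_\tau(p)} .
 \label{small}
\end{align}

\section{Finiteness of the flowed field}
\label{sec:finite}

The flow is nonlinear, and it is not obvious that $\phi_\tau$ is smooth. To see the mechanism, add an $n$-point vertex $V$ to the free massless $\Gamma_\tau$, with $Z_\tau=1$. By \eqref{solution} and \eqref{free}, the connected $n$-point function of $\phi_\tau$ changes at first order by
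\begin{align}
 -V(p_1,\dots,p_n)\Bigl[1+\sum_{i=1}^n\bigl(e^{2\tau p_i^2}-1\bigr)\Bigr]
 \prod_{i=1}^n\frac{e^{-2\tau p_i^2}}{p_i^2}.
 \label{first}
\end{align}
One leg can lose its damping factor, but momentum conservation ties that leg to the others. We will show that translation invariance has the same effect at any coupling.

Fix $L$, and consider a sequence of bare actions with $\Lambda_0\to\infty$, written in terms of the renormalized elementary field. We assume that there is a $\sigma\ge0$ such that
\begin{align}
 \sup_{\Lambda_0,\,p}\Bigl\langle\exp\frac{t\,|\phi_{0,p}|}{(1+|p|)^\sigma}\Bigr\rangle<\infty
 \quad\mbox{for every }t>0 .
 \label{H}
\end{align}
Nothing is assumed about composite operators of $\phi_0$ or about the size of the couplings. The nonperturbative part of (B) is as follows.
\begin{quote}
{\em Under \eqref{H}, for all $\tau>0$ and $n,r\ge1$,}
\begin{align}
 \|\phi_{\tau,p}\|_r\le c\,(1+|p|)^{-n},
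 \label{bound}
\end{align}
{\em with $c$ independent of $p$ and $\Lambda_0$. Suppose also that the joint distribution of any finite set of modes $\phi_{0,p}$ converges. Let ${\cal O}_1,\dots,{\cal O}_k$ be polynomials in the field and its derivatives. Then}
\begin{align}
 \bigl\langle{\cal O}_1[\phi_{\tau_1}](x_1)\cdots{\cal O}_k[\phi_{\tau_k}](x_k)\bigr\rangle
 \label{corr}
\end{align}
{\em has a finite limit for all $\tau_i>0$ and all $x_i$, coincident or not. The limit depends only on the limiting distribution of $\phi_0$. The same holds with additional factors of unflowed modes $\phi_{0,p}$.}
\end{quote}
On a lattice, derivatives mean finite differences and $x_i$ is replaced by a nearest site.

We first prove \eqref{bound}. By Section~\ref{sec:formulation}, $\phi_{\tau,p}$ is distributed as $\E[\phi_{0,p}|\psi]$. Jensen's inequality and \eqref{H} give
\begin{align}
 \|\phi_{\tau,p}\|_r\le\|\phi_{0,p}\|_r\le c\,(1+|p|)^\sigma .
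 \label{jensen}
\end{align}
To improve this for $p\ne0$, choose a direction $\mu$ with $|p_\mu|\ge|p|/\sqrt d$. Let $T$ be a translation in that direction by a distance $b$ with
\begin{align}
 \pi/2\le b\,|p_\mu|\le\pi .
\end{align}
On the lattice we can take $b=a\lfloor\pi/(a|p_\mu|)\rfloor$, so $T$ is a symmetry in both regularizations. Fix an integer $n\ge1$ and define
\begin{align}
 B^2=\sum_k(1+|k|)^{2n}R_\tau(k)\,|\phi_{0,k}|^2 ,
\end{align}
where the sum is over momenta. This quantity is invariant under $T$. All its moments are bounded uniformly in $\Lambda_0$, by \eqref{H} and the Gaussian decay of $R_\tau$. Let $\chi$ be $1$ if $bB\le1$ and $0$ otherwise.

In the integral that defines $\E[\chi\phi_{0,p}|\psi]$, we change variables by $\phi_0\to T^j\phi_0$ at fixed $\psi$. The bare measure and $\chi$ are unchanged, and $\phi_{0,p}$ acquires the phase $e^{ijbp_\mu}$. The Gaussian weight of $\xi=\psi-\phi_0$ is multiplied by
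\begin{align}
 \ell_j=\exp\Bigl(\xi\cdot R\delta_j-\frac12\,\delta_j\cdot R\delta_j\Bigr),
 \qquad\delta_j=T^j\phi_0-\phi_0 .
\end{align}
Thus $e^{-ijbp_\mu}\E[\chi\phi_{0,p}|\psi]=\E[\chi\phi_{0,p}\ell_j|\psi]$. The $n$th difference in $j$ gives
\begin{align}
 \bigl(1-e^{-ibp_\mu}\bigr)^n\,\E[\chi\phi_{0,p}|\psi]=\E[\chi\phi_{0,p}\,X|\psi],
 \qquad X=\sum_{j=0}^n(-1)^j\binom nj\ell_j .
 \label{ward}
\end{align}
The factor on the left has modulus at least one.

We now show that $X$ is of order $b^n$. Gaussian integration over $\xi$ gives
\begin{align}
 \E[\ell_j\ell_{j'}|\phi_0]=e^{\delta_j\cdot R\delta_{j'}}=e^{F(jb,\,j'b)},
\end{align}
where, for real $s$ and $t$,
\begin{align}
 F(s,t)&=\kappa(s-t)-\kappa(s)-\kappa(t)+\kappa(0)
 =-\int_0^s\!ds'\!\int_0^t\!dt'\,\kappa''(s'-t'),
 \nonumber\\
 \kappa(s)&=\sum_kR_\tau(k)\,|\phi_{0,k}|^2\cos(k_\mu s).
\end{align}
The derivatives of $\kappa$ up to order $2n$ are bounded by $B^2$. Suppose that $bB\le1$ and $0\le s,t\le nb$. Then $|F|\le n^2$, the first derivatives of $F$ are bounded by $nbB^2\le nB$, and those of orders $2$ to $2n$ are bounded by $2B^2$. Each derivative of order $j\le2n$ is therefore at most $c\,(1+B)^j$, and the chain rule gives $|\partial_s^n\partial_t^ne^F|\le c\,(1+B)^{2n}$. Since $\E[X^2|\phi_0]$ is the $n$th difference of $e^F$ in both arguments with step $b$,
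\begin{align}
 \chi\,\E[X^2|\phi_0]\le c\,b^{2n}(1+B)^{2n}.
\end{align}
We insert this in \eqref{ward}, and use $1-\chi\le(bB)^n$ for the remaining part of $\E[\phi_{0,p}|\psi]$. Since $b\le\pi\sqrt d/|p|$, the result is
\begin{align}
 \|\phi_{\tau,p}\|_1\le c\,b^n\bigl\langle|\phi_{0,p}|\,(1+B)^n\bigr\rangle
 \le c'\,(1+|p|)^{\sigma-n}.
 \label{L1}
\end{align}
Finally, the Schwarz inequality gives $\langle|\phi_{\tau,p}|^r\rangle^2\le\langle|\phi_{\tau,p}|\rangle\langle|\phi_{\tau,p}|^{2r-1}\rangle$. As $n$ in \eqref{L1} is arbitrary, this and \eqref{jensen} prove \eqref{bound}. By H\"older's inequality, every correlator \eqref{corr} is then bounded uniformly in the cutoff.

We turn to convergence. We identify a field with its sequence of Fourier coefficients, extended by zero. Let $H^s$ be the space of sequences with finite norm $|\phi|_s^2=\sum_p(1+|p|)^{2s}|\phi_p|^2$, with the pairing $J\cdot\phi={\rm Re}\sum_p\bar J_p\phi_p$. For any $s>\sigma+d$, eq.~\eqref{H} and the convexity of the exponential give
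\begin{align}
 \sup_{\Lambda_0}\bigl\langle e^{t|\phi_0|_{-s}}\bigr\rangle<\infty
 \quad\mbox{for every }t>0.
 \label{Hnorm}
\end{align}
The embeddings between these spaces are compact, so the distributions of $\phi_0$ are tight on $H^{-s}$. They therefore converge weakly there to a measure $P$. We fix such an $s$ and an interval $[\tau_-,\tau_+]\subset(0,\infty)$ that contains all the $\tau_i$.

The convenient variable is the source $J_\tau=R_\tau\psi_\tau$, in terms of which
\begin{align}
 \phi_\tau=W_\tau'[J_\tau],\qquad
 W_\tau'[J]=\frac{\bigl\langle\phi_0\,e^{J\cdot\phi_0-\frac12\phi_0\cdot R_\tau\phi_0}\bigr\rangle}
 {\bigl\langle e^{J\cdot\phi_0-\frac12\phi_0\cdot R_\tau\phi_0}\bigr\rangle}.
 \label{Wprime}
\end{align}
Equation \eqref{psi} becomes $\partial_\tau J_\tau=\frac12\dot R_\tau(C_\tau J_\tau+W_\tau'[J_\tau])$, or
\begin{align}
 J_\tau=\Bigl(\frac{R_\tau}{R_{\tau_-}}\Bigr)^{1/2}J_{\tau_-}
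 +\frac12\int_{\tau_-}^\tau d\tau'\,\Bigl(\frac{R_\tau}{R_{\tau'}}\Bigr)^{1/2}
 \dot R_{\tau'}\,W_{\tau'}'[J_{\tau'}] .
 \label{mild}
\end{align}
The square roots are multipliers bounded by one, and $R_\tau$ and $\dot R_\tau$ are bounded maps from $H^{-s}$ to $H^s$.

Let $J$ range over a ball of $H^s$. The denominator in \eqref{Wprime} is bounded below by Jensen's inequality. The numerator, the denominator and their $J$ derivatives are bounded above by \eqref{Hnorm}. Hence $W_\tau':H^s\to H^{-s}$ is bounded and Lipschitz on balls, uniformly in $\Lambda_0$ and $\tau\in[\tau_-,\tau_+]$. By weak convergence and \eqref{Hnorm}, it converges pointwise to the same expression evaluated with $P$. The limiting form of \eqref{mild} thus has a unique local solution, which continues as long as it stays bounded.

The initial value $J_{\tau_-}$ is distributed as $R_{\tau_-}(\phi_0+\xi)$, and so converges in distribution in $H^s$. By Skorokhod's representation theorem we may take this convergence to be almost sure. Gronwall's inequality then shows that the solutions of \eqref{mild} converge uniformly on every compact interval on which the limiting solution exists. Moreover, \eqref{mild} and \eqref{jensen} give
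\begin{align}
 \Bigl\langle\sup_{\tau_-\le\tau\le\tau_+}|J_\tau|_s\Bigr\rangle
 \le\langle|J_{\tau_-}|_s\rangle+c\int_{\tau_-}^{\tau_+}d\tau\,\langle|\phi_\tau|_{-s}\rangle\le c' .
\end{align}
By Fatou's lemma the limiting solution is almost surely bounded, so it exists on the whole interval.

It follows from \eqref{Wprime} that each mode $\phi_{\tau_i,p}$ converges almost surely. The bound \eqref{bound} promotes this to convergence of $\phi_{\tau_i}(x)$ and all its derivatives, uniformly in $x$ and in every $L^r$. This proves the convergence of \eqref{corr}. An unflowed mode can be replaced by $\phi_{\tau,p}$ with small $\tau$. By \eqref{small} and \eqref{jensen}, the error vanishes as $\tau\to0$ uniformly in the cutoff, which proves the last assertion.

For the one-component lattice $\phi^4$ theory with a nearest-neighbor kinetic term and an even potential, \eqref{H} reduces to a single normalization condition. For $|f(x)|\le1$ and $t>0$ one has
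\begin{align}
 \bigl\langle e^{t f\cdot\phi_0}\bigr\rangle\le\bigl\langle e^{t\int_x\phi_0}\bigr\rangle
 \le\exp\Bigl[\frac{t^2}2\Bigl\langle\Bigl(\int_x\phi_0\Bigr)^2\Bigr\rangle\Bigr].
\end{align}
The first step holds term by term, because all moments of $\phi_0$ are nonnegative by Griffiths' inequality. The second is Newman's Gaussian bound \cite{Newman}, which applies because the model has the Lee-Yang property \cite{SG}. Thus, in any dimension and for any bare parameters, \eqref{H} holds with $\sigma=0$ as soon as the field is normalized so that $\langle(\int_x\phi_0)^2\rangle$ stays bounded. Convergent subsequences then exist by tightness. In particular the result applies to the interacting continuum theories in $d=2$ and $d=3$ \cite{GRS,GH}.

The constants above depend on $L$. In infinite volume we argue in perturbation theory, for the massive or massless $O(N)$ model in $d=4$ or in the $\varepsilon$ expansion. We use two standard facts, valid at each order in the renormalized coupling $\lambda$ \cite{Polchinski,KKS,Muller,BM}. First, the renormalized correlators of $\phi_0$ are tempered distributions. Second, the same counterterms renormalize the theory with the smooth IR regulator $R_\tau$. Its connected functions, with the momentum delta function removed, are smooth, and they and their derivatives are polynomially bounded. We call kernels with this property regular.

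At order $\lambda^k$, $W_\tau'[J]$ is a polynomial in $J$ of degree at most $2k+1$ with regular kernels. At order $\lambda^0$, eq.~\eqref{mild} is linear, and its solution from $\tau'$ to $\tau\ge\tau'$ is the regular multiplier
\begin{align}
 \Bigl[\frac{R_\tau\,(p^2+m^2+R_\tau)}{R_{\tau'}\,(p^2+m^2+R_{\tau'})}\Bigr]^{1/2}.
\end{align}
Iteration composes these kernels along trees, with no momentum integration. Hence, at each order, $\phi_\tau$ is a polynomial in $J_{\tau_-}$ with regular kernels.

Now $J_{\tau_-}$ is distributed as $R_{\tau_-}\phi_0+R_{\tau_-}^{1/2}w$ with an independent white noise $w$, so every leg supplies a Gaussian factor. It follows that $\phi_\tau(x)$ and its derivatives are finite sums of products of $\phi_0$ and $w$ integrated against Schwartz functions. After the average over $w$, each order of \eqref{corr} is a finite sum of renormalized correlators evaluated on Schwartz functions, and is finite. This completes (B).

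\section{$\varepsilon$ expansion}
\label{sec:epsilon}

To include the anomalous dimension we take $Z_\tau=(\mu^2\tau)^{\eta/2}$ for $\tau\ge\tau_-$, where $\mu$ is now the renormalization scale. The choice of $Z_\tau$ at earlier times does not affect the correlators at later times, since the distribution of $J_{\tau_-}$ depends only on $R_{\tau_-}$ and on the bare theory. Define the dilatation
\begin{align}
 (D_s\phi)(x)=s^{(d-2+\eta)/2}\,\phi(sx).
\end{align}
From \eqref{regulator} we have $R_\tau(sp)=s^{2-\eta}R_{s^2\tau}(p)$, and therefore
\begin{align}
 D_s\phi\cdot R_\tau\,D_s\phi=\phi\cdot R_{s^2\tau}\,\phi .
\end{align}
The construction of Section~\ref{sec:formulation} uses only these quadratic forms and the distribution $P$ of $\phi_0$. Thus flowing to time $s^2\tau$ and then applying $D_s$ is equivalent to flowing the dilated theory $D_sP$ to time $\tau$. In particular, for the rescaled field $\bar\phi=D_s\phi$ with $s=\mu\sqrt\tau$,
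\begin{align}
 \Gamma_\tau[\phi;P]=\Gamma_{1/\mu^2}[\bar\phi;D_sP]+{\rm const.}
 \label{cov}
\end{align}
The same relation holds for the distribution of the flowed field.

Let $P$ be the $O(N)$ model with interaction $\lambda\mu^\varepsilon(\phi^2)^2/4!$ and mass $m$ in minimal subtraction, with the field multiplied by a factor $z$. The usual RG equation \cite{ZJ} states that $D_sP$ is the same model with running parameters. Since $s\,\partial_s=2\tau\partial_\tau$, they obey
\begin{align}
 2\tau\partial_\tau\lambda=-\beta(\lambda),\qquad
 2\tau\partial_\tau m^2=\frac{m^2}{\nu(\lambda)},\qquad
 2\tau\partial_\tau\log z=\frac{\eta-\eta(\lambda)}2 ,
 \label{running}
\end{align}
where $\beta$, $\nu(\lambda)$ and $\eta(\lambda)$ are the standard RG functions. By Section~\ref{sec:finite}, the right-hand side of \eqref{cov} and the correlators of $\bar\phi_\tau$ are finite at each order as $\varepsilon\to0$. No new renormalization constant enters, so their whole $\tau$ dependence is given by \eqref{running}.

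The rescaled flow is therefore stationary when $m=0$, $\beta(\lambda_*)=0$ and $\eta=\eta(\lambda_*)$. Because of the IR regulator, $\Gamma_\tau$ can be differentiated there with respect to $m^2$ and $\lambda$. By \eqref{cov} and \eqref{running}, these two derivatives are eigenvectors of the linearized $\tau\partial_\tau$, with eigenvalues
\begin{align}
 \frac1{2\nu(\lambda_*)},\qquad-\frac12\,\beta'(\lambda_*).
\end{align}
In the same way, the insertion of an integrated scaling operator of dimension $\Delta$ has the eigenvalue $(d-\Delta)/2$. None of these perturbations is lost in passing from $\Gamma_\tau$ to the flowed field, because the bracket in \eqref{first} is strictly positive. This establishes (C) to all orders in $\varepsilon$. Equation \eqref{first} also shows that the fixed-point flow is not a linear smearing, since its four-point function is not the bare one times a product of single-leg factors.

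As a check we compute the leading exponents directly. In four dimensions the propagator in \eqref{free} is $G_\tau(x)=e^{-x^2/8\tau}/(4\pi^2x^2)$, which gives
\begin{align}
 \int_x\tau\partial_\tau\,G_\tau(x)^2=\frac1{16\pi^2},\qquad
 \int_xx^2\,\tau\partial_\tau\,G_\tau(x)^3=\frac4{(16\pi^2)^2}.
\end{align}
Let $\lambda_\tau$ be the zero-momentum quartic coupling of $\Gamma_\tau$, and put $g=\lambda_\tau\tau^{\varepsilon/2}/16\pi^2$. The one-loop corrections to the quartic coupling and to a small mass perturbation $\delta m^2$ are
\begin{align}
 -\frac{N+8}6\,\lambda_\tau^2\int_xG_\tau^2,\qquad
 -\frac{N+2}6\,\lambda_\tau\,\delta m^2\int_xG_\tau^2 .
\end{align}
The two-loop self-energy $-\frac{N+2}{18}\lambda_\tau^2\int_xe^{ipx}G_\tau^3$ adds $\frac{N+2}{144}\lambda_\tau^2\int_xx^2G_\tau^3$ to the coefficient of $p^2$. At a fixed point this coefficient must scale as $Z_\tau$. We thus find, to leading order,
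\begin{align}
 \tau\partial_\tau g=\frac\varepsilon2\,g-\frac{N+8}6\,g^2,\qquad
 \tau\partial_\tau\log(\tau\,\delta m^2)=1-\frac{N+2}6\,g,\qquad
 \eta=\frac{N+2}{18}\,g_*^2 .
\end{align}
At $g_*=3\varepsilon/(N+8)$ the two eigenvalues and the anomalous dimension are
\begin{align}
 1-\frac{N+2}{2(N+8)}\,\varepsilon+O(\varepsilon^2),\qquad
 -\frac\varepsilon2+O(\varepsilon^2),\qquad
 \eta=\frac{N+2}{2(N+8)^2}\,\varepsilon^2+O(\varepsilon^3).
\end{align}
These are the known values \cite{WK,ZJ}. For $N=1$ the first two are the eigenvalues found in \cite{AF}.

\section{Conclusion and outlook}
\label{sec:conclusion}

We have shown that the self-consistent flow of Abe and Fukuma becomes an exact RG flow when its heat kernel is replaced by the dressed kernel \eqref{kernel}. No truncation or stepwise field redefinition is needed. The action is given by \eqref{solution}, the field approaches a solution of the effective equation of motion in the sense of \eqref{eom}, and its composite operators have continuum limits. The finiteness proof uses translation invariance and the moments of the elementary field. It requires neither gauge symmetry nor supersymmetry.

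Our continuum limit is a statement about the flowed field and its correlators. We do not claim one for the functional $S_\tau$, whose Jacobian term in \eqref{solution} depends on the cutoff. Likewise, the agreement with \eqref{bare} at $\tau=0$ is a statement at finite cutoff. In the continuum it is replaced by the initial condition \eqref{small}.

The nonperturbative bounds are not uniform in the volume. Removing this restriction would presumably require control of the decay of $G_\tau[\phi]$ in typical backgrounds, which we have only in perturbation theory. The fixed point of Section~\ref{sec:epsilon} is also perturbative. Its exponents are the known ones, and what we have shown is that a self-consistent interacting flow has them to all orders.

The extension to gauge fields and sigma models remains open. The conditional mean \eqref{mean} uses the linear structure of the field space, and one would need a covariant substitute for it.

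\end{document}
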